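\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\cP{\mathcal P}\def\cM{\mathcal M}\def\cV{\mathcal V}

\begin{document}
\begin{center}
{\Large\bf Cycles for the Congruences of the spt-Function\\[4pt]
and the Partition Function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Andrews proved that the number $spt(n)$ of marked partitions of $n$ satisfies
congruences mod $5$, $7$ and $13$. The first two are explained by the spt-crank,
which Chen, Ji and Zang carried over to marked partitions. Li, Lin and Zang
recently proved these two congruences bijectively, by arranging marked partitions
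in cycles of length five and seven. In this paper, we construct cycles of length
thirteen on the marked partitions of $13n+6$. The ingredients are the bijection of
Chen, Ji and Zang, Dyson's map, affine maps of lattice points, rotation of tuples
and the involution principle. We then show that moves of this kind always suffice:
every congruence $p(An+B)\equiv0\pmod M$ has a bijective proof assembled from
finitely many of them. The same holds for every congruence of $spt(n)$ satisfying
a local condition. This covers Ramanujan's congruences modulo all powers of $5$,
$7$ and $11$, those of Atkin and Ono for $p(n)$, and those of Ono, Garvan and
Ahlgren, Bringmann and Lovejoy for $spt(n)$.

\section{Introduction}

The spt-function of Andrews \cite{And} counts marked partitions, that is,
partitions in which one occurrence of the smallest part is distinguished. Andrews
found that
\begin{align}
spt(5n+4)&\equiv0\pmod5,\label{c5}\\
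spt(7n+5)&\equiv0\pmod7,\label{c7}\\
spt(13n+6)&\equiv0\pmod{13}.\label{c13}
\end{align}
As with Ramanujan's congruences for $p(n)$, one would like to see such a
divisibility on the partitions themselves, by grouping them into cycles of equal
length.

In this paper, we construct such cycles for \eqref{c13}. We also prove that one
list of combinatorial moves produces cycles for every congruence of $p(n)$ on an
arithmetic progression, and for the known infinite families for $spt(n)$ recalled
below.

We begin with earlier work. Andrews, Garvan and Liang \cite{AGL} explained
\eqref{c5} and \eqref{c7} by the spt-crank of signed vector partitions. Answering
a question of Andrews, Dyson and Rhoades \cite{ADR}, Chen, Ji and Zang \cite{CJZ}
transferred this statistic to marked partitions by an iterative bijection $\Delta$.
Garvan, Kim and Stanton \cite{GKS} used $t$-cores to construct cycles for
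Ramanujan's congruences mod $5$, $7$ and $11$. The work closest to ours is that of
Li, Lin and Zang \cite{LLZ}. By the involution principle of Garsia and Milne
\cite{GM}, they obtained cycles compatible with the rank and the crank, and from
these, cycles for \eqref{c5} and \eqref{c7}. These constructions do not reach
\eqref{c13}.

Modular forms have supplied many further congruences. For $p(n)$ there are
Ramanujan's congruences modulo powers of $5$, $7$ and $11$, in the form proved by
Watson \cite{Wat} and Atkin \cite{At1}. There is Atkin's congruence \cite{At2}
\[
p(11^3\cdot13n+237)\equiv0\pmod{13},
\]
and by Ono \cite{On1} and Ahlgren \cite{Ahl} there are congruences for every
modulus prime to $6$. For every prime $\ell\ge5$, Ono \cite{On2} ($m=1$) and
Ahlgren, Bringmann and Lovejoy \cite{ABL} ($m\ge1$) proved that
\begin{equation}\label{ono}
spt\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^m}
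\qquad\text{if }\left(\frac{-n}{\ell}\right)=1 .
\end{equation}
For $\ell=5,7,13$, Garvan \cite{Gar} proved that
\begin{equation}\label{garvan}
spt(n)\equiv0\pmod{\ell^{\lceil m/2\rceil}}\qquad\text{if }24n\equiv1\pmod{\ell^m}.
\end{equation}

By {\it $M$-cycles} on a finite set we mean a permutation all of whose orbits have
length $M$. Their bare existence only restates the congruence, so we must say how
they are to be made. In Section 2 we fix a list of moves, and call cycles
{\it constructible} if they come from a finite sequence of these moves which does
not depend on $n$. Such a sequence is by itself a proof of the congruence for all
$n$.

Let $\cP(n)$ and $\cM(n)$ be the sets of partitions and marked partitions of $n$.

\begin{thm}\label{main1}
Let $\ell=5$, $7$ or $13$. Let $0\le B<\ell$ be such that $1-24B$ is zero or a
quadratic nonresidue mod $\ell$, and let $0\le c<\ell$ satisfy
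$12c\equiv24B-1\pmod\ell$. Then there are constructible $\ell$-cycles on the sets
\[
\cM(\ell n+B)\ \sqcup\ \big(\{1,\ldots,c\}\times\cP(\ell n+B)\big),\qquad n\ge0 .
\]
In particular, there are constructible $13$-cycles on the marked partitions of
$13n+6$.
\end{thm}

The congruences with $c\neq0$ are due to Garvan. Cycles on these sets for
$\ell=5,7$ were found by a different method in \cite[Corollaries 1.6 and 1.7]{LLZ}.
Our next two theorems show that the moves are sufficient in general. In both, $A$
and $M$ are positive integers and $0\le B<A$.

\begin{thm}\label{main2}
If $p(An+B)\equiv0\pmod M$ for all $n\ge0$, then there are constructible
$M$-cycles on the sets $\cP(An+B)$.
\end{thm}

\begin{thm}\label{main3}
Suppose that $spt(An+B)\equiv0\pmod M$ for all $n\ge0$, and that
\begin{equation}\label{local}
\text{every integer $j$ with $j^2\equiv1-24B\pmod{24A}$ is divisible by $M$.}
\end{equation}
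Then there are constructible $M$-cycles on the sets $\cM(An+B)$.
\end{thm}

Condition \eqref{local} holds for \eqref{c5}--\eqref{garvan}, since the power of
$\ell$ dividing $24n-1$ in each of them also divides $j^2$. It also holds whenever
no such $j$ exists.

The scope of these results should be kept in mind. The position of a partition in
its cycle is a statistic with $M$ equinumerous classes. Like the statistic of
\cite{CJZ} on marked partitions, it is defined by iteration. We have no closed
formula for it, and we make no claim of efficiency. The moves for Theorem
\ref{main1} are determined by the computations of Sections 3 and 4. For Theorems
\ref{main2} and \ref{main3} we prove in Section 5 that a finite sequence of moves
exists, without writing it out. The key step is Lemma \ref{descent}, which uses
rotation to pass from an algebraic equation to a divisibility. The proofs do not
use the theory of modular forms.

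\section{Constructible matchings}

In this section, we specify the moves and collect them in a ring. Building
bijections by algebraic operations goes back to Garsia and Milne \cite{GM} and
Feldman and Propp \cite{FP}. Lists and the deletion of blocks are used in a similar
way in \cite{LLZ}.

A {\it signed set} $X$ is a set whose elements have a sign and an integer degree,
with finitely many elements below any given degree. Its series is
$X(q)=\sum_x\operatorname{sgn}(x)q^{\deg x}$. A {\it matching} of $X$ is an
involution which preserves the degree and reverses the sign. To give an element the
{\it weight} $w\in\ZZ$ is to replace it by $|w|$ numbered copies and to multiply
its sign by the sign of $w$. All elements are arrays of integers, ordered
lexicographically.

We write $X+Y$ for the disjoint union, $-X$ for $X$ with its signs reversed, and
$XY$ for the Cartesian product, where degrees add and signs multiply. The
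{\it involution principle} turns matchings of $X+Y$ and of $Y$ into a matching of
$X$: start in $X$, and apply the two matchings alternately until $X$ is reached
again. We need two consequences of it.

\begin{lem}\label{div}
{\rm(1)} If all signs in $X$ are positive, then a matching of $X-MY$ determines
$M$-cycles on $X$ in each degree.

{\rm(2)} If $W(q)\ne0$, then a matching of $WY$ determines a matching of $Y$.
\end{lem}

\pf (1) Fix a degree, and let $Y^+$ and $Y^-$ be the positive and negative
elements of $Y$ of that degree. The matching is a bijection
\[
f\colon X\sqcup(\ZZ/M\times Y^-)\longrightarrow\ZZ/M\times Y^+ .
\]
Let $y$ be the first element of $Y^-$, and let $f(0,y)=(i,y')$. Pair $(k,y)$ with
$(k,y')$ for every $k$, and remove these pairs by the involution principle. We
obtain a bijection of the same form with $y$ and $y'$ deleted. Once $Y^-$ is
exhausted, we have a bijection $X\to\ZZ/M\times Y'$ with $Y'\subseteq Y^+$. Adding
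$1$ to the first coordinate gives the cycles.

(2) If $X$ is empty in (1), the pairs $(y,y')$ form a matching of $Y$. This settles
the case when $W$ is a nonzero integer. In general, let $W(q)=cq^k+\cdots$ with
$c\ne0$. After pairing off finitely many elements of $W$, in order, we may assume
that $W=cq^k+W'$, where all degrees in $W'$ exceed $k$. Suppose that $Y$ is matched
below degree $n$. Then $W'Y$ is matched in degree $n+k$. By the involution
principle $cY$ is matched in degree $n$, and hence so is $Y$. \qed

A {\it piece} of $\ZZ^r$ is a subset given by finitely many linear inequalities and
congruences. A {\it lattice set} is a signed set obtained from a piece by giving
each point $u$ a degree $d(u)$ and a weight $w(u)$. Here $d$ is a polynomial of
degree at most two, $w$ is a polynomial, and both are integral on the piece. We
denote it by $\sum_u w(u)q^{d(u)}$. Let $\cP$ and $\cM$ be the sets of all
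partitions and all marked partitions, with positive signs, where an object of size
$n$ has degree $24n-1$.

\begin{defi}
A signed set is constructible if it is obtained from lattice sets, $\cP$ and $\cM$
by finitely many of the following operations.
\begin{itemize}
\item[\rm(1)] $X+Y$, $-X$ and $XY$.
\item[\rm(2)] $f(D)X$, in which $x$ has weight $f(\deg x)$. Here
$f\colon\ZZ\to\ZZ$ is a polynomial on each of finitely many pieces covering $\ZZ$.
\item[\rm(3)] $V_kX$, in which degrees are multiplied by $k$, and $U_kX$, in which
the elements of degree divisible by $k$ are kept and their degrees are divided by
$k$.
\item[\rm(4)] The set $X^*$ of finite lists from $X$, if all degrees in $X$ are
positive.
\item[\rm(5)] For a prime $\ell$, the subset $N_\ell X$ of $X^\ell$ consisting of
the nonconstant tuples which are least among their rotations. For $\ell=2$ we also
include the pairs $(x,x)$ with $x$ negative.
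\end{itemize}
\end{defi}

Special cases of (2) are $DX$, in which each element is weighted by its degree, and
the subset $[X]_{r,N}$ of elements of degree congruent to $r$ mod $N$.

Below, an equation $X=Y$ stands for a matching of $X-Y$.

\begin{defi}\label{moves}
The basic matchings are the following.
\begin{itemize}
\item[\rm(1)] Affine moves on lattice sets: cutting a piece into pieces, writing
the weight as a sum, and making an affine change of variables which preserves
degree and weight.
\item[\rm(2)] The natural identifications which express the commutative ring
axioms; the additivity of $f(D)$, $U_k$, $V_k$; the rules for adding and composing
the operators $f(D)$; the description of products and $f(D)$-images of lattice sets
as sums of lattice sets; the equations $V_kV_mX=V_{km}X$, $U_kV_kX=X$,
$X^*=1+XX^*$; and the equation $f(D)(XY)=\sum_ig_i(D)X\cdot h_i(D)Y$ when
$f(a+b)=\sum_ig_i(a)h_i(b)$.
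\item[\rm(3)] Rotation: $X^\ell=V_\ell X+\ell N_\ell X$ for a prime $\ell$.
\item[\rm(4)] The two matchings on partitions given in Lemma \ref{part}.
\item[\rm(5)] Any matching of a finite set.
\end{itemize}
A matching of a constructible set is constructible if it is obtained from basic
matchings in finitely many steps of three kinds: passing from matchings of $X$ and
$Y$ to the induced matching of $X+Y$, $WX$, $f(D)X$, $U_kX$ or $V_kX$; the
involution principle; and Lemma \ref{div}(2). Cycles are constructible if Lemma
\ref{div}(1) produces them from a constructible matching.
\end{defi}

Identify two constructible sets $X$ and $Y$ when $X-Y$ has a constructible
matching. By the involution principle this is an equivalence relation, and the
classes form a commutative ring $R$. The operators $f(D)$, $U_k$, $V_k$ act on $R$,
and $D$ is a derivation. {\it To obtain constructible $M$-cycles on a positive set
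$X$, it is enough to show that $X\in MR$.} We stress that two sets with the same
series are not assumed to be equal in $R$.

\begin{lem}\label{ring}
Let $X\in R$ and let $\ell$ be a prime.
\begin{itemize}
\item[\rm(1)] If $X(q)\ne0$, then $X$ is not a zero divisor. In particular, $R$ is
torsion free.
\item[\rm(2)] If $X(q)$ has leading coefficient $\pm1$, then $X$ is a unit. If
$X(q)\not\equiv0\pmod\ell$, then $X$ is a unit in $R/\ell R$.
\item[\rm(3)] If $X^k\in\ell R$ for some $k$, then $X\in\ell R$.
\end{itemize}
\end{lem}

\pf Part (1) is Lemma \ref{div}(2). For (2), pair off finitely many elements to get
$X=\pm q^k(1-Y)$, where $Y$ has positive degrees. Then $Y^*$ is the inverse of
$1-Y$. Modulo $\ell R$, the same argument applies after multiplying $X$ by an
integer prime to $\ell$. For (3), take $\ell^s\ge k$. By rotation,
$V_{\ell^s}X\equiv X^{\ell^s}\equiv0\pmod{\ell R}$. Now apply $U_{\ell^s}$. \qed

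Let $\QQ^{ab}$ be the field generated by the roots of unity. An element of
$R\otimes\QQ^{ab}$ with nonzero series is not a zero divisor, as we see by
multiplying it by its Galois conjugates and using Lemma \ref{ring}(1). Let
$\widetilde R$ be the ring obtained by inverting all such elements. Then
$R\subseteq\widetilde R$, and $D$ extends to $\widetilde R$. For $\zeta^N=1$, the
substitution $q\mapsto\zeta q$ defines an automorphism
$\tau_\zeta X=\sum_{r\bmod N}\zeta^r[X]_{r,N}$ of $R\otimes\QQ^{ab}$. It extends to
$\widetilde R$, and for $X\in R\otimes\QQ^{ab}$ we have
\begin{equation}\label{twist}
[X]_{r,N}=\frac1N\sum_{\zeta^N=1}\zeta^{-r}\tau_\zeta X .
\end{equation}

\section{Marked partitions and lattice points}

In this section, we first reduce marked partitions to lattice sets. Then we prove
four identities between lattice sets by affine moves, and draw their algebraic
consequences.

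Let $\chi=\left(\frac{12}{\cdot}\right)$ and $\psi=\left(\frac{-4}{\cdot}\right)$.
Define
\[
\eta=\sum_{x>0}\chi(x)q^{x^2},\qquad
\sigma_k=\sum_{d,e\ge1}d^kq^{24de},\qquad
E_{2k}=1-\frac{4k}{B_{2k}}\sigma_{2k-1},
\]
where $B_{2k}$ is a Bernoulli number, and
\[
H(z)=\sum_{k\ge1}\ \sum_{j>0\text{ odd}}(-1)^kj\,(z^{j+6k}+z^{-j-6k})\,q^{12k(3k+j)} .
\]
The following lemma supplies item (4) of Definition \ref{moves}.

\begin{lem}\label{part}
There are explicit matchings for $\cP\eta=1$ and $2\cM=\cP\,(2\sigma_1+H(1))$.
\end{lem}

\pf The first is the involution of Bressoud and Zeilberger \cite{BZ} for Euler's
recurrence. The second is composed, by the involution principle, from three steps.

{\it Step 1.} Let $\mathcal T$ be the set of triples $(\lambda,s,t)$ with
$1\le s\le t\le\lambda_1$ and $\lambda'_s=\lambda'_t$, where $\lambda'$ is the
conjugate of $\lambda$. Put $e=\lambda'_s$. Remove the columns from column $s$
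through the last column of height $e$, say $d$ columns, and record
$t-s+1\in\{1,\ldots,d\}$. This gives $\mathcal T=\cP\sigma_1$. The map $\Delta$ of
\cite[Theorem 3.1]{CJZ} is a size-preserving bijection from marked partitions onto
the triples in which $s$ is at most the side of the Durfee square. Hence
$\cM=\cP\sigma_1-\mathcal T'$, where $\mathcal T'$ consists of the other triples.

{\it Step 2.} For $i$ at most the side of the Durfee square, let $a_i$ count the
columns of height $i$ to its right, and let $b_i$ count the rows of length $i$
below it. These are arbitrary nonnegative integers, and the rank of $\lambda$ is
$r=\sum_i(a_i-b_i)$. By conjugation, $2\mathcal T'$ is $\cP$ with the weight
$\sum_i\left[\binom{a_i+1}2+\binom{b_i+1}2\right]$. Subtracting this weight from
$r^2$ leaves
\[
\sum_{i\ne j}(a_i-b_i)(a_j-b_j)
+\sum_i\left[\binom{a_i}2+\binom{b_i}2-2a_ib_i\right].
\]
The $(i,j)$ term of the first sum is matched by exchanging $a_i$ and $b_i$. In the
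second sum, fix $f=a_i+b_i$. Both $\sum_a\binom a2$ and $\sum_aa(f-a)$ count the
triples $0\le x<y<z\le f$, with $a=z$ and $a=y$ respectively. So this sum is
matched too, and $2\mathcal T'$ equals $\cP$ with the weight $r^2$. Using
conjugation again,
\[
2\mathcal T'=2\sum_{m\ge1}(2m-1)\cP_m,
\]
where $\cP_m$ is the set of partitions of rank at least $m$.

{\it Step 3.} For $\lambda\in\cP_m$, Dyson's map \cite{Dys} deletes the first row
and adds a first column of height $\lambda_1-m-1$. It gives
$\cP_m=q^{24(m+1)}(\cP-\cP_{m+3})$. Using it for $m,m+3,m+6,\ldots$ at once, we get
\[
\cP_m=\cP\sum_{k\ge1}(-1)^{k-1}q^{12k(3k+2m-1)} .
\]
Therefore $2\mathcal T'=-\cP H(1)$, as required. \qed

For $c=1,3$, let
\[
\Theta_c(z)=\sum_{x\in\ZZ}\psi(x)z^xq^{cx^2},\qquad\Theta=\Theta_3,\qquad
\vartheta(z)=\sum_{x\in\ZZ}\chi(x)z^xq^{x^2}.
\]
On functions of $z$, a prime denotes $z\,d/dz$. Define
\begin{align*}
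Z(z)&=\frac{z+z^{-1}}{z-z^{-1}}-2\sum_{d,e\ge1}(z^{2d}-z^{-2d})q^{24de},\qquad
\kappa(z)=\frac{z+z^{-1}}{(z-z^{-1})^2},\\
L(z)&=-\tfrac14Z'(z)=\frac1{(z-z^{-1})^2}+\sum_{d,e\ge1}d(z^{2d}+z^{-2d})q^{24de},\\
g(j)&=\sum_{d\ge1}d\,\chi(2d+j)q^{4d(d+j)},\qquad F=-\sum_{j>0}\chi(j)g(j).
\end{align*}
Each variable such as $z$ stands for $\zeta\exp(v)$, with $\zeta$ a root of unity
and $v$ a formal variable. The coefficient of each power of $v$ is then a
$\QQ^{ab}$-linear combination of lattice sets. So an identity proved by affine moves
which preserve the exponents of the variables holds over $\widetilde R$.

As identities of series, \eqref{i1}--\eqref{i3} below are classical, and
\eqref{i4} is a partial fraction expansion of the kind studied in \cite{DMZ}. What
we need is that affine moves suffice to prove them.

\begin{lem}\label{lattice}
Let $T_i(z)=\sum_{k\equiv i\,(2)}z^{2k}q^{2ck^2}$ for $i=0,1$. Over $\widetilde R$
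we have
\begin{align}
\Theta_c(ab)\Theta_c(a/b)&=T_1(a)T_0(b)-T_0(a)T_1(b),\label{i1}\\
\vartheta(z)\Theta(z)&=\eta\,\Theta(z^2),\label{i2}\\
Z(z)\Theta(z)&=\Theta'(z),\label{i3}\\
(L(z)+F)\,\vartheta(z)&=\eta\,(\kappa(z)+H(z)).\label{i4}
\end{align}
\end{lem}

\pf For \eqref{i1}, write the two odd indices as $k+m$ and $k-m$. The product of
their signs is $1$ if $m$ is even and $-1$ if $m$ is odd.

For \eqref{i2}, let $x$ and $y$ be the indices in $\vartheta$ and $\Theta$, and put
$k=(x+y)/2$, $m=(x-3y)/2$. Write $\chi=\omega\psi$ with
$\omega=\left(\frac{-3}{\cdot}\right)$. Then $x^2+3y^2=3k^2+m^2$,
$\omega(x)=-\omega(m)$ and $\psi(x)\psi(y)=(-1)^{k-1}$. The left side becomes
\[
\sum_k(-1)^kz^{2k}q^{3k^2}\sum_{m\equiv k+2\,(4)}\omega(m)q^{m^2}.
\]
For even $k$ the inner sum cancels under $m\mapsto-m$. For odd $k$ we have
$\omega(m)=-\psi(k)\chi(m)$, and the inner sum is $-\psi(k)\eta$.

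Both sides of \eqref{i3} and of \eqref{i4} are symmetric under $z\mapsto z^{-1}$.
We compare the coefficients of $z^y$ for odd $y>0$. All the changes of variables
are affine in $y$ and the other indices together.

For \eqref{i3}, note that for odd $x>0$,
\[
\frac{z+z^{-1}}{z-z^{-1}}\,(z^x-z^{-x})=z^x+2z^{x-2}+\cdots+2z^{2-x}+z^{-x}.
\]
So the coefficient of $z^y$ in $Z\Theta$ is $\psi(y)q^{3y^2}$ times
\[
1+2\sum_{d\ge1}(-1)^d\Big(\sum_{e\ge0}q^{12d(d+y+2e)}-\sum_{e\ge1}q^{12d(d-y+2e)}\Big)
=1-2\sum_{\substack{d\ge1,\ b-d\text{ odd}\\|b-d|<y}}(-1)^dq^{12db}.
\]
The terms with $b>0$ cancel under $(d,b)\mapsto(b,d)$, and those with $b<0$ cancel
under $(d,b)\mapsto(-b,-d)$. There are $(y-1)/2$ terms with $b=0$, all with $d$
odd. The total is $y$, as required.

For \eqref{i4}, note that for odd $x>0$,
\[
\frac{z^x+z^{-x}-z-z^{-1}}{(z-z^{-1})^2}
=\sum_{|y|<x,\ y\text{ odd}}\frac{x-|y|}2\,z^y .
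\]
So the coefficient of $z^y$ in $L\vartheta-\eta\kappa$ is $q^{y^2}h(y)$, where
\[
h(y)=\sum_{d\ge1}d\Big(\chi(y+2d)\sum_{e\ge0}q^{4d(d+y+6e)}
+\chi(y-2d)\sum_{e\ge1}q^{4d(d-y+6e)}\Big).
\]
Let $\epsilon(j)=(-1)^{(j-y)/6}$ if $j\equiv y\pmod6$, and $\epsilon(j)=0$
otherwise. Since $\chi$ is even and $\chi(x+6)=-\chi(x)$, we find that
\begin{align*}
h(y)&=\sum_{j\ge y}\epsilon(j)g(j)+\sum_{j>-y}\epsilon(-j)g(j)\\
&=\sum_{j>0}\big(\epsilon(j)+\epsilon(-j)\big)g(j)
+\sum_{0<j<y}\epsilon(j)\big(g(-j)-g(j)\big).
\end{align*}
Now $\epsilon(j)+\epsilon(-j)=\chi(y)\chi(j)$, so the first sum is $-\chi(y)F$.
Replacing $d$ by $-d$ in $g(j)$, and then setting $x=2d-j$, we get
\[
g(-j)-g(j)=\sum_{x\in\ZZ}\frac{x+j}2\,\chi(x)q^{x^2-j^2}=j\,q^{-j^2}\eta .
\]
With $y=j+6k$, the second sum therefore contributes the coefficient of $z^y$ in
$\eta H(z)$. \qed

Write $[a,b]=\Theta_c(ab)\Theta_c(a/b)$. By \eqref{i1} this is a $2\times2$
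determinant, and $[a,1]=\Theta_c(a)^2$. The Pl\"ucker relation gives the three-term
identity of Weierstrass,
\begin{equation}\label{three}
[a,b]\,\Theta_c(z)^2+[b,z]\,\Theta_c(a)^2-[a,z]\,\Theta_c(b)^2=0 .
\end{equation}
Unless stated otherwise we take $c=3$. Put $\rho=\Theta'(1)$ and
$\wp=L(\exp v)+E_2/12$. The next lemma follows the classical route to Ramanujan's
differential equations, see van der Pol \cite{Pol}. Each step is a formal
computation over $\widetilde R$.

\begin{lem}\label{formal}
The following statements hold over $\widetilde R$.
\begin{itemize}
\item[\rm(1)] $4\big(L(b)-L(a)\big)\,\Theta(a)^2\Theta(b)^2=\rho^2\,[a,b]$.
\item[\rm(2)] For $k\ge2$, $E_{2k}$ is a rational polynomial of weight $2k$ in
$E_4$ and $E_6$, and
\begin{equation}\label{ram}
DE_2=2(E_2^2-E_4),\quad DE_4=8(E_2E_4-E_6),\quad DE_6=12(E_2E_6-E_4^2).
\end{equation}
\item[\rm(3)] $D\eta=E_2\eta$, and
\begin{equation}\label{key}
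\cM\,\vartheta(z)=\kappa(z)+H(z)-\cP L(z)\vartheta(z).
\end{equation}
\end{itemize}
\end{lem}

\pf From the definitions,
\begin{equation}\label{Z}
Z(\exp v)=\frac1v+\sum_{k\ge1}\frac{2^{2k}B_{2k}}{(2k)!}E_{2k}v^{2k-1}.
\end{equation}
By \eqref{i3}, $Z$ is the logarithmic derivative of $\Theta$. Hence
\begin{align*}
\Theta(\exp v)&=\rho\,\big(v+\tfrac16E_2v^3+\cdots\big),\\
\frac{[a,\exp v]}{\Theta(a)^2}&=1-4L(a)v^2+\big(8L(a)^2-\tfrac13L''(a)\big)v^4+\cdots .
\end{align*}
Put $z=\exp v$ in \eqref{three}. The coefficient of $v^2$ gives (1). The
coefficient of $v^4$ shows that $L''-24L^2-4E_2L$ takes the same value at $a$ and
at $b$. Thus $\wp''-24\wp^2$ is independent of $v$.

Write $\wp=1/(4v^2)+\sum_{k\ge2}e_kv^{2k-2}$. By \eqref{Z}, $e_k$ is a nonzero
rational multiple of $E_{2k}$. For $k\ge4$ we obtain
\[
\big((2k-2)(2k-3)-12\big)e_k=24\sum_{i=2}^{k-2}e_ie_{k-i}.
\]
This proves the first assertion of (2), and in particular $E_8=E_4^2$. Next,
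$D\Theta=3\Theta''$ holds term by term, so that $DZ=3(Z''+2ZZ')$. The coefficients
of $v$, $v^3$ and $v^5$ in this equation are \eqref{ram}.

Since $\vartheta(\exp v)=2\eta+(D\eta)v^2+\cdots$, identity \eqref{i2} gives
$D\eta=E_2\eta$. The constant term of \eqref{i4} at $z=\exp v$ reads
\[
\tfrac14D\eta+2\eta\,\big(F-\tfrac1{12}E_2\big)=\eta\,\big(\tfrac1{12}+H(1)\big).
\]
Hence $2F=2\sigma_1+H(1)$, and Lemma \ref{part} yields $\cM=\cP F$. Multiplying
\eqref{i4} by $\cP$, we get \eqref{key}. \qed

\section{The cycles of length $5$, $7$ and $13$}

In this section, we prove Theorem \ref{main1}. We extract from \eqref{key} one
identity of weight $2$ and one of weight $\ell+1$, and compare them mod $\ell$. The
role of the weight $\ell+1$ is known from the analytic theory, see Garvan
\cite{Gar} and Ahlgren and Kim \cite{AK}. Recursions of the type \eqref{Y} were
obtained by holomorphic projection by Ortiz \cite{Ort}.

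Let $\alpha=12\cM+D\cP$, so that $\alpha(q)=-q^{-1}+35q^{23}+\cdots$. Since
$\cP\eta=1$, we have $D\cP=-E_2\cP$. At $z=\exp v$, identity \eqref{key} becomes
\begin{equation}\label{key2}
\tfrac1{12}\,\alpha\,\vartheta=\kappa+H-\Phi,\qquad\text{where }\Phi=\wp\,\vartheta\,\cP .
\end{equation}
Following Eichler and Zagier \cite[\S3]{EZ}, for a Laurent series $X$ in $v$ we set
\[
\Lambda_\nu X=\sum_{i=0}^\nu\gamma_i\,D^i\big([v^{2\nu-2i}]X\big),\qquad
\gamma_i=\Big(-\frac14\Big)^i\,\frac{(2\nu-i)!}{i!}.
\]
Then $\Lambda_\nu$ sends $(z^y+z^{-y})q^T$ to $2G_\nu(y,T)q^T$, where
\[
G_\nu(y,T)=\sum_{i=0}^\nu\binom{2\nu-i}iy^{2\nu-2i}\Big(-\frac T4\Big)^i,\qquad
G_\nu(a+b,4ab)=\frac{b^{2\nu+1}-a^{2\nu+1}}{b-a}.
\]
If $\ell=2\nu+1$ is prime, the second formula gives a congruence of polynomials,
\begin{equation}\label{G}
G_\nu(y,T)\equiv(y^2-T)^\nu\pmod\ell .
\end{equation}

\begin{lem}\label{weight}
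For $\nu\ge1$, $\Lambda_\nu\Phi$ is a rational polynomial of weight $2\nu+2$ in
$E_4$ and $E_6$.
\end{lem}

\pf We work in the polynomial ring in three symbols $E_2,E_4,E_6$, with $D$ defined
by \eqref{ram}. Let $\partial=\partial/\partial E_2$. For $f$ of weight $w$ we have
$\partial Df=D\partial f+2wf$, as one checks on the generators. By induction,
\begin{equation}\label{comm}
\partial D^if=D^i\partial f+2i(w+i-1)D^{i-1}f .
\end{equation}
We have $\vartheta\cP=2\sum_kQ_kv^{2k}/(2k)!$ with $Q_k=\cP D^k\eta$. Here $Q_0=1$
and $Q_{k+1}=DQ_k+E_2Q_k$, so $Q_k$ is a polynomial of weight $2k$. Induction gives
$\partial Q_k=k(2k-1)Q_{k-1}$, that is,
$\partial(\vartheta\cP)=\frac12v^2\vartheta\cP$. By Lemma \ref{formal}(2), the
coefficients of $\wp$ do not involve $E_2$. Thus $\Phi=\sum_{k\ge0}\Phi_kv^{2k-2}$,
where $\Phi_k$ has weight $2k$, $\Phi_0=\frac12$ and
$\partial\Phi_k=\frac12\Phi_{k-1}$. Now \eqref{comm} yields
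\[
\partial\Lambda_\nu\Phi=\sum_{i=1}^\nu
\Big(\frac{\gamma_{i-1}}2+2i(2\nu+1-i)\gamma_i\Big)D^{i-1}\Phi_{\nu+1-i}
+\frac{\gamma_\nu}2D^\nu\Phi_0 .
\]
Every term on the right is zero. \qed

\noindent{\it Proof of Theorem \ref{main1}.} Let $\ell=2\nu+1$, and put
\[
Y_\nu=\tfrac12\Lambda_\nu(\alpha\vartheta)
=\sum_{i=0}^\nu\binom{2\nu-i}i\Big(-\frac D4\Big)^i\big(\alpha\,D^{\nu-i}\eta\big)
\in R[\tfrac12].
\]
For each of the weights $\ell+1=6,8,14$ there is exactly one monomial in $E_4$ and
$E_6$. By Lemmas \ref{weight} and \ref{formal}(2), $\Lambda_\nu\Phi$ is therefore a
rational multiple of $E_{\ell+1}$. Applying $6\Lambda_\nu$ to \eqref{key2}, we
obtain
\begin{equation}\label{Y}
Y_\nu=c_0+c_1\sigma_\ell
+12\sum_{k\ge1}\ \sum_{j>0\text{ odd}}(-1)^k\big((3k+j)^\ell-(3k)^\ell\big)q^{12k(3k+j)}
\end{equation}
with rational $c_0$ and $c_1$. The coefficients of $q^0$ and $q^{24}$ show that
\[
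c_0=-1,\qquad c_1=35\,G_\nu(1,24)+G_\nu(5,24).
\]
These are integers, so \eqref{Y} holds in $R[\frac12]$, and we may reduce it to
$R/\ell R$. By \eqref{G} we have $c_1\equiv35(-23)^\nu+1\equiv36\pmod\ell$, because
$5$ and $7$ divide $35$, and $-23$ is a square mod $13$.

On the other hand, the constant term of \eqref{key2} gives
\begin{equation}\label{Y0}
\alpha\eta=-1+36\sigma_1+6H(1).
\end{equation}
Since $(x^\ell-x)/\ell$ is an integer-valued polynomial, the right sides of
\eqref{Y} and \eqref{Y0} differ by $\ell$ times a sum of lattice sets. By \eqref{G}
and the Leibniz rule, $Y_\nu\equiv\eta\,(-D)^\nu\alpha\pmod{\ell R}$. Multiplying
by $\cP$, we conclude that
\[
(-D)^\nu\alpha\equiv\alpha\pmod{\ell R}.
\]
Restrict to the degrees congruent to $r=24B-1$ mod $\ell$. There $D$ acts as
multiplication by $r$ mod $\ell R$, and $(-r)^\nu\not\equiv1\pmod\ell$ by
hypothesis. Hence
\[
12\,[\cM+c\,\cP]_{r,\ell}\equiv[\alpha]_{r,\ell}\equiv0\pmod{\ell R}.
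\]
So $[\cM+c\,\cP]_{r,\ell}\in\ell R$, and Lemma \ref{div}(1) gives the cycles. \qed

For example, when $\ell=13$ we have $c_1=98316=36+13\cdot7560$. The seven
admissible values of $B$, and the size of the first set in each family, are as
follows.
\[
\begin{array}{c|ccccccc}
B&2&3&5&6&7&9&10\\ \hline
c&5&7&11&0&2&6&8\\
spt(B)+c\,p(B)&13&26&91&26&65&260&455
\end{array}
\]

\section{Cycles for general congruences}

In this section, we prove Theorems \ref{main2} and \ref{main3}. We first show that
an algebraic equation in $R$ turns a congruence of series into a divisibility in
$R$. Then we produce the required equations from \eqref{three}.

By Lemma \ref{ring}(2), the quotient
\[
t=\sum_{x\equiv3\,(8)}q^{x^2}\Big/\sum_{x\equiv1\,(8)}q^{x^2}
\]
lies in $R$, and $t(q)=q^8+\cdots$. We call $u\in\widetilde R$ {\it algebraic} if
$\Psi(t,u)=0$ in $\widetilde R$ for some nonzero $\Psi\in\ZZ[T,Y]$. The ring
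$\widetilde R$ contains the field $\QQ(t)$, so the algebraic elements form a
$\QQ^{ab}$-subalgebra.

\begin{lem}\label{descent}
If $u\in R$ is algebraic and $u(q)\equiv0\pmod M$, then $u\in MR$.
\end{lem}

\pf Let $\ell$ be a prime factor of $M$, and let $\Psi(t,u)=0$. Since $R$ is
torsion free, we may assume that $\Psi\not\equiv0\pmod\ell$. Write
\[
\Psi(T,Y)\equiv Y^k\Psi_0(T,Y)\pmod\ell,\qquad\Psi_0(T,0)\not\equiv0\pmod\ell .
\]
The series of $\Psi_0(t,u)$ is congruent to $\Psi_0(t(q),0)$ mod $\ell$. It is
nonzero mod $\ell$, because $t(q)=q^8+\cdots$. By Lemma \ref{ring}(2),
$\Psi_0(t,u)$ is a unit in $R/\ell R$, so $u^k\in\ell R$. By Lemma \ref{ring}(3),
$u=\ell u_1$ with $u_1\in R$. Now $\Psi(t,\ell u_1)=0$, so $u_1$ is algebraic, and
$u_1(q)\equiv0\pmod{M/\ell}$. The lemma follows by induction on $M$. \qed

For $c=1,3$, let $\cV_c$ be the $\QQ^{ab}$-span of the elements $\Theta_c(\zeta)$,
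where $\zeta$ runs over the roots of unity. Let $\cV'$ be the span of the elements
$\Theta'(\zeta)$. By finite Fourier expansion, these spaces consist of all sums
\[
\sum_{x\text{ odd}}f(x)q^{cx^2}\qquad\text{and}\qquad\sum_{x\text{ odd}}xf(x)q^{3x^2},
\]
respectively, with $f$ periodic. Hence they are stable under every $\tau_\zeta$.
Moreover, $\cV_1$ contains $\eta$, every $\vartheta(\zeta)$, and the numerator and
denominator of $t$.

\begin{lem}\label{alg}
If $X$ and $Y$ belong to the same one of the spaces $\cV_1$, $\cV_3$, $\cV'$, and
$Y(q)\ne0$, then $X/Y$ is algebraic.
\end{lem}

\pf Let $\mathfrak p$ be a prime ideal of $\widetilde R$, and let $\Omega$ be an
algebraically closed field containing $\widetilde R/\mathfrak p$. An element with
nonzero series is a unit, so it is nonzero in $\Omega$. Hence an element with
nonconstant series is transcendental over $\QQ$ in $\Omega$. Let $\Omega_0$ be the
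algebraic closure of $\QQ(t)$ in $\Omega$.

It suffices to show that $X/Y$ maps into $\Omega_0$ for every $\mathfrak p$.
Indeed, the multiplicative set $\{\Psi(t,X/Y):\Psi\ne0\}$ then meets every prime
ideal, and so it contains $0$. The rest of the proof takes place in $\Omega$.

{\it Step 1. The ratios of elements of $\cV_c$ generate a field of transcendence
degree at most one over $\QQ$.} Let $\zeta$ have order $2N$ with $N\ge6$, and put
$W_n=\Theta_c(\zeta^n)$. Then $W_n\ne0$ for $0<n<N$, while $W_N=0$, $W_{N-n}=W_n$
and $W_{n+N}=-W_n$. Any finitely many elements of $\cV_c$ lie in the span of the
$W_n$ for a suitable $N$, so it is enough to consider the ratios $W_n/W_1$.

Taking $(a,b,z)=(\zeta^n,\zeta,\zeta^2)$ in \eqref{three}, we get the recurrence of
Ward's elliptic sequences \cite{War},
\[
W_{n+2}W_{n-2}W_1^2=W_{n+1}W_{n-1}W_2^2-W_3W_1W_n^2 .
\]
It is also satisfied by $w_n=\beta\delta^{n^2}W_n$. Choose
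$\beta,\delta\in\Omega^\times$ so that $w_1=w_2=1$. Then
\[
w_{n+2}=\frac{w_{n+1}w_{n-1}-w_3w_n^2}{w_{n-2}},\qquad3\le n\le N-2 .
\]
So $w_n=f_n(w_3,w_4)$ for $n\le N$, where $f_n$ is a universal rational function
over $\QQ$ which is defined at $(w_3,w_4)$. The function $f_N$ is not identically
zero, since the sequence $1,2,3,\ldots$ satisfies Ward's recurrence and has no zero
term. Thus $w_N=0$ shows that $w_3$ and $w_4$ are algebraically dependent. From
$W_{N-1}=W_1$ we get $\delta^{(N-1)^2-1}=w_{N-1}$. Therefore every
$W_n/W_1=\delta^{1-n^2}w_n$ is algebraic over $\QQ(w_3,w_4)$, which proves the
claim.

{\it Step 2. The spaces $\cV_1$ and $\cV_3$.} Since $t$ is a transcendental ratio
from $\cV_1$, Step 1 shows that all ratios from $\cV_1$ lie in $\Omega_0$. Let
$\xi$ be a primitive fifth root of unity. By \eqref{i2},
$\vartheta(\xi)/\eta=\Theta(\xi^2)/\Theta(\xi)$. This is a ratio from both spaces,
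and its series
\[
(\xi+\xi^{-1})+(\xi+\xi^{-1}-2)q^{24}+\cdots
\]
is not constant. By Step 1 again, all ratios from $\cV_3$ lie in $\Omega_0$.

{\it Step 3. The space $\cV'$.} Take $c=3$, and differentiate \eqref{three} with
respect to $a$ at $a=b$. By \eqref{i3}, if none of $b$, $z$, $bz$, $b/z$ is $\pm1$,
then
\[
Z(bz)+Z(b/z)-2Z(b)=\frac{\rho\,\Theta(b^2)\Theta(z)^2}{\Theta(b)^2\,[b,z]} .
\]
By Step 2, at roots of unity the right side lies in the line $\Omega_0\rho/W_1$. We
compute modulo this line, writing $Z_n=Z(\zeta^n)$. The choice
$(b,z)=(\zeta^n,\zeta)$ gives $Z_{n+1}+Z_{n-1}\equiv2Z_n$ for $2\le n\le N-2$. The
choice $(b,z)=(\zeta,\zeta^2)$ gives $Z_3\equiv3Z_1$. Hence $Z_n\equiv nZ_1$ for
$0<n<N$. But $Z_{N-1}=-Z_1$, so $NZ_1\equiv0$, and all $Z_n\equiv0$. It follows
that $\Theta'(\zeta^n)/\rho=Z_nW_n/\rho\in\Omega_0$ for $0<n<N$. The other values
are covered by $\Theta'(1)=\rho$ and $\Theta'(-z)=-\Theta'(z)$. So all ratios from
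$\cV'$ lie in $\Omega_0$. \qed

With these two lemmas we can finish the proofs.

\noindent{\it Proof of Theorem \ref{main2}.} Let $u=\eta\,[\cP]_{24B-1,\,24A}$.
Since $\cP=1/\eta$, formula \eqref{twist} expresses $u$ as a linear combination of
the ratios $\eta/\tau_\zeta\eta$. By Lemma \ref{alg}, $u$ is algebraic. By
hypothesis $u(q)\equiv0\pmod M$, so $u\in MR$ by Lemma \ref{descent}. Hence
$[\cP]_{24B-1,\,24A}=\cP u\in MR$. \qed

\noindent{\it Proof of Theorem \ref{main3}.} We may assume that $M>1$. Then
\eqref{local} with $j=1$ shows that $B\ne0$. Let $\varphi$ be the function of period
$48A$ which equals $1$ at $\pm1$, equals $-1$ at $\pm(1+24A)$, and vanishes
elsewhere. It is even, and both $\varphi(y)$ and $(-1)^y\varphi(y)$ have mean zero.
So we can write
\[
\varphi(y)=\sum_zc_z(z^y+z^{-y}),
\]
where $z$ runs over the $48A$-th roots of unity other than $\pm1$. Put
\begin{align*}
\eta_\varphi&=\sum_zc_z\vartheta(z)=\sum_{y>0}\chi(y)\varphi(y)q^{y^2},\\
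H_\varphi&=\sum_zc_zH(z)
=\sum_{k\ge1}\ \sum_{j>0\text{ odd}}(-1)^kj\,\varphi(j+6k)\,q^{(j+6k)^2-j^2}.
\end{align*}
Both lie in $R$. The element $\eta_\varphi=q+\cdots$ is a unit, and all its degrees
are congruent to $1$ mod $24A$.

Let $L^*$ be the average of $L(z)$ over the solutions of $z^{8M}=-1$. Using
$\sum_{w^k=-1}w/(1-w)^2=-k^2/4$ with $k=4M$, we find that
\[
L^*=-M+8M\sum_{d,e\ge1}(-1)^dd\,q^{96Mde}\in MR .
\]
Now multiply \eqref{key} by $c_z$, sum over $z$, and restrict to the degrees
congruent to $24B$ mod $24A$. The terms $\kappa(z)$ have degree $0$ and disappear.
We obtain
\begin{equation}\label{last}
\eta_\varphi\,[\cM]_{24B-1,\,24A}
=[H_\varphi]_{24B,\,24A}-[\cP L^*\eta_\varphi]_{24B,\,24A}-X,
\end{equation}
where
\[
X=\Big[\sum_zc_z\big(L(z)-L^*\big)\,\vartheta(z)\,\cP\Big]_{24B,\,24A}.
\]
Equation \eqref{last} shows that $X\in R$. Every term of $[H_\varphi]_{24B,\,24A}$
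has $j^2\equiv1-24B\pmod{24A}$, so its weight is divisible by $M$, by
\eqref{local}. Thus the first two terms on the right of \eqref{last} lie in $MR$.
By the assumed congruence, $X(q)\equiv0\pmod M$.

Let $\zeta_8$ and $\zeta_{12}$ be roots of unity of orders $8$ and $12$, and put
$J=2\big(L(\zeta_8)-L(\zeta_{12})\big)$. All weights in $J$ are integers and
$J(q)=1+\cdots$, so $J$ is a unit of $R$. By \eqref{twist}, $X/J$ is a linear
combination of elements
\[
\tau_\zeta\Big(\frac{\vartheta(z)}{\eta}\Big)\cdot
\frac{\tau_\zeta\big(L(z)-L(z')\big)}{L(\zeta_8)-L(\zeta_{12})},
\]
where $z$ and $z'$ are roots of unity other than $\pm1$. The first factor is a
ratio from $\cV_1$. By Lemma \ref{formal}(1), the second is $(\tau_\zeta\rho/\rho)^2$
times a product of ratios from $\cV_3$. All denominators have nonzero series. So
$X/J$ is algebraic by Lemma \ref{alg}, and Lemma \ref{descent} gives $X\in MR$.
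Since $\eta_\varphi$ is a unit, \eqref{last} yields $[\cM]_{24B-1,\,24A}\in MR$.
Lemma \ref{div}(1) now gives the cycles. \qed

\begin{thebibliography}{99}\small
\bibitem{Ahl} S. Ahlgren, Distribution of the partition function modulo composite
integers $M$, Math. Ann. 318 (2000).
\bibitem{ABL} S. Ahlgren, K. Bringmann and J. Lovejoy, $\ell$-adic properties of
smallest parts functions, Adv. Math. 228 (2011).
\bibitem{AK} S. Ahlgren and B. Kim, Congruences for a mock modular form on
$SL_2(\ZZ)$ and the smallest parts function, J. Number Theory 189 (2018).
\bibitem{And} G.E. Andrews, The number of smallest parts in the partitions of $n$,
J. Reine Angew. Math. 624 (2008).
\bibitem{ADR} G.E. Andrews, F.J. Dyson and R.C. Rhoades, On the distribution of the
spt-crank, Mathematics 1 (2013).
\bibitem{AGL} G.E. Andrews, F.G. Garvan and J. Liang, Combinatorial interpretations
of congruences for the spt-function, Ramanujan J. 29 (2012).
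\bibitem{At1} A.O.L. Atkin, Proof of a conjecture of Ramanujan, Glasgow Math. J. 8
(1967).
\bibitem{At2} A.O.L. Atkin, Multiplicative congruence properties and density
problems for $p(n)$, Proc. London Math. Soc. 18 (1968).
\bibitem{BZ} D.M. Bressoud and D. Zeilberger, Bijecting Euler's
partitions-recurrence, Amer. Math. Monthly 92 (1985).
\bibitem{CJZ} W.Y.C. Chen, K.Q. Ji and W.J.T. Zang, The spt-crank for ordinary
partitions, arXiv:1308.3012.
\bibitem{DMZ} A. Dabholkar, S. Murthy and D. Zagier, Quantum black holes, wall
crossing, and mock modular forms, arXiv:1208.4074.
\bibitem{Dys} F.J. Dyson, A new symmetry of partitions, J. Combin. Theory 7 (1969).
\bibitem{EZ} M. Eichler and D. Zagier, The Theory of Jacobi Forms, Birkh\"auser,
1985.
\bibitem{FP} D. Feldman and J. Propp, Producing new bijections from old, Adv. Math.
113 (1995).
\bibitem{GM} A.M. Garsia and S.C. Milne, A Rogers--Ramanujan bijection, J. Combin.
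Theory Ser. A 31 (1981).
\bibitem{Gar} F.G. Garvan, Congruences for Andrews' spt-function modulo powers of
$5$, $7$ and $13$, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{GKS} F.G. Garvan, D. Kim and D. Stanton, Cranks and $t$-cores, Invent.
Math. 101 (1990).
\bibitem{LLZ} M. Li, H. Lin and W.J.T. Zang, Explicit bijections of Ramanujan
congruences based on rank and crank, arXiv:2612.39290.
\bibitem{On1} K. Ono, Distribution of the partition function modulo $m$, Ann. of
Math. 151 (2000).
\bibitem{On2} K. Ono, Congruences for the Andrews spt function, Proc. Natl. Acad.
Sci. USA 108 (2011).
\bibitem{Ort} M. Ortiz, Weighted recursions for the smallest parts function,
arXiv:2606.07885.
\bibitem{Pol} B. van der Pol, On a non-linear partial differential equation
satisfied by the logarithm of the Jacobian theta-functions, with arithmetical
applications, Indag. Math. 13 (1951).
\bibitem{War} M. Ward, Memoir on elliptic divisibility sequences, Amer. J. Math. 70
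(1948).
\bibitem{Wat} G.N. Watson, Ramanujans Vermutung \"uber Zerf\"allungsanzahlen, J.
Reine Angew. Math. 179 (1938).
\end{thebibliography}
\end{document}
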